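\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ci}{\perp\!\!\!\perp}

\title{Sharp product bounds for the level of classical regression tests\\ when both models are wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-test for a variable $X$ in a regression of $Y$ on $X$ and controls $Z$ is an exact test of conditional independence if either $X$ or $Y$ follows a normal linear model in $Z$. We determine how far its level can be from the nominal one when neither does. For each variable, let $\Delta_1$ measure the nonlinearity of its mean, let $\Delta_2$ add its heteroscedasticity and dependence, and let $\delta$ further add the Wasserstein distance of its errors from normality. Under moment and nondegeneracy conditions, the error in level is at most a constant times
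\[
\sqrt n\,\Delta_1^X\Delta_1^Y+\Delta_2^X\Delta_2^Y+\delta^X\delta^Y/\sqrt n,
\]
up to an exponentially small term. We prove a matching lower bound. The errors may be discrete, the number of controls may be proportional to $n$, and $F$-tests and multivariate analysis of variance are included. If the errors of just one variable have a density, the last term improves to $\delta^X\delta^Y/n$ for two-sided tests, and arbitrarily high polynomial rates result from matching Gaussian moments on one side. The effect of discreteness is also a product.
\end{abstract}

\section{Introduction}
\citet{SB} pointed out that the ordinary $t$-test is better protected against misspecification than its derivation suggests. As a test of $X\ci Y\mid Z$, it has the right asymptotic level if either the regression of $Y$ on $Z$ or that of $X$ on $Z$ is linear and homoscedastic. They call this the double-estimation-friendly (DEF) property, and suggest that it helps to explain the success of classical tests. That explanation still requires one of the two models to be true, and outside the Gaussian case it is asymptotic. In this paper we allow both models to be wrong and work at a fixed sample size. We show that the departures from the two models multiply.

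\medskip\noindent
\textbf{Two wrong models and the $t$-test.}
Here is the simplest case of Theorem~\ref{thm:main}. Let $Z\in\R^{n\times p}$ be any matrix of rank $p\le n/2$, and let
\[
X=Z\beta^X+\varepsilon^X,\qquad Y=Z\beta^Y+\varepsilon^Y,
\]
where $\varepsilon^X$ and $\varepsilon^Y$ are independent samples from laws $P$ and $Q$ with mean zero, variance one and sufficiently many moments. The $t$-statistic $T_{\rm OLS}$ for $X$ has Student's distribution if either law is normal. We prove that in general
\begin{equation}\label{eq:intro}
\sup_{t}\big|\pr(T_{\rm OLS}\le t)-\pr(t_{n-p-1}\le t)\big|\le C\,\frac{\cW(P,\cN(0,1))\;\cW(Q,\cN(0,1))}{\sqrt n}+Ce^{-cn}.
\end{equation}
Here $\cW$ is the quadratic Wasserstein distance, and $C,c>0$ depend only on a bound on the moments. Inequality \eqref{eq:intro} connects the exact Gaussian result to the Berry--Esseen rate. It needs no smoothness of $P$ or $Q$ and no condition on the leverages of $Z$.

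\medskip
The full theorem also lets both variables violate linearity, homoscedasticity and independence across observations. Each kind of violation contributes a product, with its own power of $n$, and the sum of these products is the correct order of the worst-case error (Theorem~\ref{thm:lower}).

\subsection{Relation to double robustness}
That the bias of a regression coefficient is a product of two errors in conditional means is familiar from series estimation \citep{DN}, including with proportionally many controls \citep{CJN}, and from doubly robust inference \citep{DML,SP}. This is the first of our three terms. The second goes back to \citet{Ba}, who found that the variance of the correlation between two independent time series depends on the product of their autocorrelations. The third was anticipated by the expansion of \citet{Ga} and by \citet{BW}, who concluded from moment approximations that the sensitivity of the $F$-test to non-normal errors is governed by the non-normality of the regressors.

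These results describe limits or leading terms. They do not show that the whole error is a product, because their remainders are not controlled by one. Our contribution is a uniform inequality for the whole error, in which the only term that is not a product is exponentially small.

The closest result is due to \citet{Xia}, who ask whether the $F$-test is doubly robust. They bound its error in level by a power of the \emph{minimum} of two Wasserstein distances from rotational invariance, one for the normalised errors and one for the design. The power is $1/3$ for the $t$-test and at most $1/2$ otherwise, and they show that the H\"older inequality behind it is sharp. For i.i.d.\ errors from a fixed non-normal law, the distance for the errors does not shrink with $n$. Their bounds have explicit constants, and allow arbitrary dependence and any number of restrictions. Ours require more structure. In return the minimum becomes a product, both exponents become one, and the sharp dependence on $n$ appears.

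\subsection{Other related work}
\citet{LB} survey the long literature on robustness of $t$- and $F$-tests. Exactness under a Gaussian or spherical model for the regressor is discussed by \citet{SB}, \citet{WWW}, \citet{Xia} and \citet{ZDZS}. \citet{DLZZ} establish an asymptotic either-or validity for robust standard errors.

Berry--Esseen bounds are known for Student's statistic \citep{BG96}, for correlations \citep{HS,PM}, and for regression with random regressors and correlated errors \citep{ZDZW}. They are of order at least $n^{-1/2}$ however close the data are to normal. For sums, bounds that vanish at the normal law have a long history \citep{Zo,Ma}, and \citet{KS} showed that typical weights give the rate $1/n$.

Our proof applies Lindeberg's replacement method to both variables. To handle indicator functions, we use a symmetrisation step as in \citet{Go} and the double large sieve of \citet{BI}, which \citet{BG99} applied to quadratic forms.

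\subsection{Organisation of the paper}
Section~\ref{sec:main} gives the conditions and the main bound. Section~\ref{sec:fast} gives faster rates and treats confidence regions. Lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:disc} discusses limitations. All proofs are in the appendix.

\section{Product bounds}\label{sec:main}
\subsection{Tests and conditions}
Let $X\in\R^{n\times q}$ and $Y\in\R^{n\times r}$, and let $Z\in\R^{n\times p}$ have rank $p$. Throughout we condition on $Z$, so the null hypothesis says that $X$ and $Y$ are independent. We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm. Let $M$ be the projection onto the orthogonal complement of the columns of $Z$, and let $m=n-p\ge q+r$. Set
\[
A=\frac{X^TMX}{m},\qquad B=\frac{Y^TMY}{m},\qquad W=\frac{X^TMY}{\sqrt m},\qquad S=A^{-1/2}WB^{-1/2},
\]
with $S=0$ if $A$ or $B$ is singular. The singular values $\rho_l$ of $S/\sqrt m$ are the sample partial canonical correlations. Normal theory compares $S$ with $S_0$, defined as $\sqrt m$ times a $q\times r$ corner of a uniformly distributed $m\times m$ orthogonal matrix. We study
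\[
\cE:=\sup_{\cC}\big|\pr(S\in\cC)-\pr(S_0\in\cC)\big|,
\]
where $\cC$ ranges over convex Borel sets. The supremum over those with $\cC=-\cC$ is denoted by $\cE_{\rm sym}$.

These quantities bound the error in level of the classical tests, at all levels simultaneously. For $q=r=1$, the $t$-statistic is an increasing function of $S$. For $r=1$, the $F$-statistic is an increasing function of $|S|$. The statistics of Pillai, Wilks, Lawley--Hotelling and Roy are equivalent to $\sum\rho_l^2$, $-\sum\log(1-\rho_l^2)$, $\sum\rho_l^2/(1-\rho_l^2)$ and $\max\rho_l$, which are even convex functions of $S$.

Fix $K\ge2$ and an integer $N$. We use the following conditions.
\begin{itemize}
\item[(X1)] $X=Z\beta^X+\mu+L\varepsilon$, where $\mu=M\,\E X$, the non-random matrix $L\in\R^{n\times n}$ has singular values in $[1/K,K]$, and the rows $\varepsilon_i$ of $\varepsilon$ are independent with mean zero and covariance at least $I/K$.
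\item[(X2)] $\max_i\E|\varepsilon_i|^N\le K$ and $n^{-1}\sum_i|\mu_i|^N\le K$.
\item[(Y1), (Y2)] The same holds for $Y$, with its own $\mu$, $L$ and $\varepsilon$.
\item[(Z)] $n-p\ge n/K$.
\end{itemize}
Neither model is assumed correct. The means may be nonlinear, the observations may be dependent through $L$, and the law of each $\varepsilon_i$ may depend on $Z$.

Let $g\sim\cN_q(0,I)$, and write $\langle d\rangle=(n^{-1}\sum_id_i^2)^{1/2}$ for $d\in\R^n$. Put $d_{i,j}=|\E\varepsilon_i^{\otimes j}-\E g^{\otimes j}|$ and $\omega_i=\cW(\varepsilon_i,g)$. We measure the departure of $X$ from the normal linear model by
\[
\Delta_1^X=\Big(\frac1n\sum_i|\mu_i|^4\Big)^{1/4},\qquad
\Delta_2^X=\Delta_1^X+\|L-I\|+\langle d_{\cdot,2}\rangle,\qquad
\delta^X=\Delta_2^X+\langle\omega\rangle,
\]
and likewise for $Y$. The tests above are unchanged if $X$ or $Y$ is multiplied on the right by a positive definite matrix. We may therefore standardise first, and no knowledge of the error variances is implied.

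\subsection{The main bound}
\begin{thm}\label{thm:main}
Assume (X1), (X2), (Y1), (Y2) and (Z) with $N=158$. If $X\ci Y\mid Z$, then
\begin{equation}\label{eq:main}
\cE\le C\Big\{\sqrt n\,\Delta_1^X\Delta_1^Y+\Delta_2^X\Delta_2^Y+\frac{\delta^X\delta^Y}{\sqrt n}+e^{-cn}\Big\},
\end{equation}
where $C,c>0$ depend only on $K$, $q$ and $r$.
\end{thm}

We have not tried to reduce the number of moments. Under the DEF assumption that one variable follows a homoscedastic linear model with independent errors, the first two terms vanish. If neither does, the tests are still asymptotically valid provided that $\sqrt n\Delta_1^X\Delta_1^Y\to0$ and $\min(\Delta_2^X,\Delta_2^Y)\to0$.

The proof uses only the independence of $X$ and $Y$, so we may condition on more than $Z$. For example, $Z$ may consist of features built from a much larger covariate matrix with the help of an independent sample. The theorem then applies to independence given all the covariates, and $\Delta_1^X,\Delta_1^Y$ are the approximation errors of those features.

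The source of the product is simple. Let $P_X,P_Y$ be the laws of $X,Y$, and let $\Gamma_X,\Gamma_Y$ be their Gaussian counterparts. The test is exact if either variable is Gaussian, so apart from singular cases its error is the integral of $1\{S\in\cC\}$ against $(P_X-\Gamma_X)\otimes(P_Y-\Gamma_Y)$. For a smooth integrand we could expand each factor. For an indicator, we must control the law of $S$ down to the scale $\delta^X\delta^Y/\sqrt n$. When both variables are discrete, the randomness of one of them need not be enough for this. Lemma~\ref{lem:decay} shows that the two together suffice.

\begin{ex}
Let $q=r=1$ and let both means be linear. Suppose the errors are first-order autoregressions started at zero, with coefficients $\phi_X,\phi_Y\in[-1/2,1/2]$ and i.i.d.\ standardised innovations at distances $\omega_X,\omega_Y$ from $\cN(0,1)$. Then $\|L-I\|\le2|\phi|$, and so
\[
\cE\le C\big\{|\phi_X\phi_Y|+(|\phi_X|+\omega_X)(|\phi_Y|+\omega_Y)/\sqrt n+e^{-cn}\big\}.
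\]
This is a finite-sample form of Bartlett's observation, for any controls satisfying (Z).
\end{ex}

\section{Faster rates}\label{sec:fast}
Rates beyond $n^{-1/2}$ can be obstructed by discreteness. Define the \emph{granularity} of a random vector $\varepsilon_i$ as the infimum of those $h$ for which it can be coupled with a vector $\xi$, having a Lebesgue density bounded by $K$, so that $\pr(|\varepsilon_i-\xi|\le h)\ge1/K$. Let $h^X$ be the root mean square of the granularities of the $\varepsilon_i$ in (X1), and define $h^Y$ likewise.

A law with a density bounded by $K$ has granularity zero, and rounding it to a grid gives granularity at most of the order of the mesh. Coupling with $g$ and applying Markov's inequality shows that $h^X\le2\delta^X$.

\subsection{Two-sided tests}
\begin{thm}\label{thm:sym}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:sym}
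\cE_{\rm sym}\le C\Big\{\sqrt n\,\Delta_1^X\Delta_1^Y+\Delta_2^X\Delta_2^Y+\frac{\delta^X\delta^Y}{n}+\frac{h^Xh^Y}{\sqrt n}+e^{-cn}\Big\}.
\end{equation}
\end{thm}
Suppose that one variable satisfies the DEF assumption and that one, not necessarily the same, has granularity zero. Then the two-sided $t$-test, the $F$-test and the multivariate tests all have error at most $C(\delta^X\delta^Y/n+e^{-cn})$. For random regressors, this turns the conclusion of \citet{BW} into an inequality.

\subsection{Matching moments}
For $j\ge3$, put $\Delta_j^X=\Delta_{j-1}^X+\langle d_{\cdot,j}\rangle$, and likewise for $Y$.
\begin{thm}\label{thm:k}
Let $k\ge3$, and make the assumptions of Theorem~\ref{thm:main} with $N=50k+8$. Then, with $C,c$ depending also on $k$,
\begin{equation}\label{eq:k}
\cE\le C\Big\{\sum_{j=1}^{k-1}n^{1-j/2}\Delta_j^X\Delta_j^Y+n^{1-k/2}\delta^X\delta^Y+\frac{h^Xh^Y}{\sqrt n}+e^{-cn}\Big\}.
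\end{equation}
\end{thm}

\begin{ex}
In an experiment the law of $X$ can be chosen. Let $Y$ satisfy (Y1) and (Y2) with $h^Y=0$. It may be skewed, heteroscedastic, dependent and nonlinear in $Z$. If treatments $\pm1$ are assigned by fair coin tosses, then $\Delta_3^X=0$, and even the one-sided $t$-test has error $O(1/n)$. Now assign three equally spaced doses with probabilities $1/6$, $2/3$ and $1/6$, and include an intercept in $Z$. The standardised doses are $0,\pm\sqrt3$, and their first five moments are Gaussian. Taking $k=6$ shows that the unmodified $t$-test has error $O(n^{-2})$.
\end{ex}

\subsection{Confidence regions}
For $r=1$, the textbook confidence interval or ellipsoid contains $\theta$ exactly when the $F$-test applied to $(X,Y-X\theta)$ accepts. This gives the following.
\begin{cor}
Let $Y=X\theta+Y_0$, where $(X,Y_0)$ satisfies the assumptions of Theorem~\ref{thm:sym} or~\ref{thm:k}. The coverage of the usual $1-\alpha$ confidence region for $\theta$ differs from $1-\alpha$ by at most the right-hand side of \eqref{eq:sym} or \eqref{eq:k} respectively, with $Y_0$ in place of $Y$.
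\end{cor}

\section{Lower bounds}\label{sec:lower}
Take $q=r=1$ and $p=0$. Given radii $0\le a_1\le a_2\le a_3\le1$ and $0\le a_1'\le a_2'\le a_3'\le1$, let $\cE^*$ be the supremum of $\cE$ over pairs that satisfy the assumptions of Theorem~\ref{thm:main} and the coordinatewise inequalities
\[
(\Delta_1^X,\Delta_2^X,\delta^X)\le(a_1,a_2,a_3),\qquad(\Delta_1^Y,\Delta_2^Y,\delta^Y)\le(a_1',a_2',a_3').
\]
\begin{thm}\label{thm:lower}
Let $K$ exceed a sufficiently large absolute constant, and put
\[
\psi=\min(1,\sqrt n\,a_1a_1')+a_2a_2'+a_3a_3'/\sqrt n.
\]
For all even $n$ and all radii, $c\psi\le\cE^*\le C(\psi+e^{-cn})$, where $C,c>0$ depend only on $K$.
\end{thm}
The example used for the third term also shows that the granularity term in \eqref{eq:sym} and \eqref{eq:k} is needed. An exponential remainder is needed as well: if $Y$ is Gaussian and $\pr(X_i=0)=1/2$, all the products vanish, but $X=0$ with probability $2^{-n}$.

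The same products arise at conventional levels for smooth laws. For i.i.d.\ standardised errors with densities and all moments, the standard Edgeworth expansion for a smooth function of means \citep{BGh,Ga} reads
\[
\pr(S\le t)-\pr(S_0\le t)=-\varphi(t)\Big\{\frac{\gamma_3}{6\sqrt n}H_2(t)+\frac{\gamma_4}{24n}H_3(t)+\frac{\gamma_3^2}{72n}H_5(t)\Big\}+o(1/n).
\]
Here $\varphi$ is the normal density, $H_j$ are the Hermite polynomials, $\gamma_3$ is the product of the two skewnesses and $\gamma_4$ is the product of the two excess kurtoses. In particular, the rate $1/n$ in \eqref{eq:sym} cannot be improved.

\section{Discussion}\label{sec:disc}
The protection that a classical test receives from its implicit model for $X$ does not depend on that model being true. Being close to the normal linear model on one side discounts each violation on the other. This applies to the mean, the covariance, the shape of the errors and their discreteness.

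The results have limitations. The constants are not explicit, many moments are assumed, and $q$ and $r$ are fixed. Both variables must contain some independent noise, whereas the limit theorem of \citet{SB} allows one of them to be deterministic. The bounds are additive, and relative bounds would be more informative at very small levels. Finally, we use the exactness of the test under either Gaussian model. Tests for generalised linear models and tests based on the Lasso lack this property, and it remains open whether versions of them obey similar bounds.

\appendix
\section{Proofs}
Constants $C,c>0$, and subscripted constants, depend only on $K,q,r,k$ unless stated otherwise. Enlarging $K$ does not increase granularity, so we assume that the standard normal laws on $\R^q$ and $\R^r$ satisfy the moment bound in (X2).

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:k}}\label{sec:proof}
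Theorem~\ref{thm:main} is the case $k=3$ of Theorem~\ref{thm:k}, because $h^Xh^Y\le4\delta^X\delta^Y$. We may assume that $\beta^X$ and $\beta^Y$ vanish. As $\cE\le1$, we may also assume that $n$ is large and that
\[
\zeta:=\sqrt n\,\Delta_1^X\Delta_1^Y\le1.
\]
All the $\Delta_j$, $\delta$ and $h$ that occur are bounded by $C$. Put $\ell=3k$ and $N_0=4\ell+2$, so that $N=4N_0+2k$. Put
\[
h=h^X+e^{-n},\qquad h'=h^Y+e^{-n},\qquad T=\min\{c_T\sqrt n/(hh'),\,e^{c_Tn}\},
\]
where the small constant $c_T$ is fixed in the proof of Lemma~\ref{lem:deriv}. Then $1/T\le C(h^Xh^Y/\sqrt n+e^{-cn})$. The \emph{spectrum} of a bounded function is the support of its distributional Fourier transform.

\medskip\noindent\emph{Step 1: smoothing.}
The density of $S_0$ is proportional to $\det(I-s^Ts/m)^{(m-q-r-1)/2}$ on $\{\|s\|<\sqrt m\}$ \citep[Ch.~7]{Ea}, and hence is at most $Ce^{-|s|^2/4}$. Let $\cC^e$ be the set of points within $e$ of $\cC$, and $\cC^{-e}$ the set of points further than $e$ from its complement. For convex $\cC$, both are convex and the Gaussian measure of $\cC^e\setminus\cC^{-e}$ is at most $Ce$ \citep[Sec.~3]{BR}. The same bound therefore holds for the law of $S_0$.

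Fix a probability density $\kappa$ with spectrum in the unit ball, and $R$ such that $\kappa$ gives mass at least $3/4$ to $\{|z|\le R\}$. Let $e=R/T$, and let $\Lambda$ be the law of $S$ minus that of $S_0$. For $|z|\le e$,
\[
\Lambda(\cC^{-e}+z)-Ce\le\Lambda(\cC)\le\Lambda(\cC^e+z)+Ce.
\]
Integrate against $\kappa_T(z)=T^{qr}\kappa(Tz)$, using the bound $\cE$ for $|z|>e$. This gives
\[
\cE\le2\sup_{\cC}\Big|\int(1_\cC*\kappa_T)\,d\Lambda\Big|+C/T.
\]
After subtracting a constant, it remains to bound $|\E f(S)|$, where $|f|\le1$, the spectrum of $f$ lies in the ball of radius $T$, and $\E f(S_0)=0$.

\medskip\noindent\emph{Step 2: exact cancellation.}
Take $c_0$ from Lemma~\ref{lem:eig} below. By mollifying an indicator, choose a $[0,1]$-valued function $\chi$ on symmetric matrices, with bounded derivatives of all orders, that equals one when $\lambda_{\min}\ge2c_0$ and zero when $\lambda_{\min}<c_0$. Define
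\[
F(X,Y)=\Phi(W,A,B):=\chi(A)\chi(B)f(A^{-1/2}WB^{-1/2}).
\]
By Lemma~\ref{lem:eig}, $|\E f(S)-\E F(X,Y)|\le Ce^{-cn}$.

If $X$ has i.i.d.\ standard normal entries, then $MXA^{-1/2}/\sqrt m$ is a uniform orthonormal frame in the range of $M$, independent of $A$. Thus $F(\cdot,Y)$ has Gaussian mean zero for every fixed $Y$, and the same holds with the roles exchanged. With $\Gamma_X,\Gamma_Y$ the standard Gaussian laws, we obtain
\begin{equation}\label{eq:mixed}
\E F(X,Y)=\iint F\,d(P_X-\Gamma_X)\,d(P_Y-\Gamma_Y).
\end{equation}

\medskip\noindent\emph{Step 3: expanding each factor.}
For a smooth $\Psi$ and $G\sim\Gamma_X$, write
\[
\E\Psi(X)-\E\Psi(G)=\{\E\Psi(X)-\E\Psi(\varepsilon)\}+\{\E\Psi(\varepsilon)-\E\Psi(G)\}.
\]
Call the first bracket the \emph{affine term}. Let $D=L-I$ and $X_s=s\mu+(I+sD)\varepsilon$. If $\|D\|\le1/2$, we write this term as $\int_0^1\E\,\partial_s\Psi(X_s)\,ds$. Otherwise $\Delta_2^X\ge1/2$, and we bound the values at $s=0$ and $s=1$ separately. In both cases the matrices $I+sD$ that occur have singular values in $[1/K,K]$.

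In the second bracket, replace the rows one at a time. We use the following form of Taylor's formula. Let $\xi,\xi'$ be optimally coupled vectors with $N$th moments at most $K$, let $\xi_s=s\xi+(1-s)\xi'$, and let $2\le a\le k+1$. Then for smooth $\phi$,
\begin{align}
\E\phi(\xi)-\E\phi(\xi')={}&\sum_{j<a}\frac1{j!}\nabla^j\phi(0)\big[\E\xi^{\otimes j}-\E\xi'^{\otimes j}\big]\notag\\
&+\E\int_0^1\!\!\int_0^1\frac{(1-u)^{a-2}}{(a-2)!}\nabla^a\phi(u\xi_s)\big[\xi_s^{\otimes(a-1)}\otimes(\xi-\xi')\big]\,du\,ds.\label{eq:taylor}
\end{align}
Define the \emph{weight} of a signed measure $\pi$ as $\int(1+|z|)^{2N_0}d|\pi|(z)$. The last line integrates the partial derivatives of order $a$ against signed measures that do not depend on $\phi$. By Cauchy--Schwarz, their weights are at most $C\cW(\xi,\xi')$.

Apply \eqref{eq:taylor} with $a=k$. The second bracket becomes a sum of \emph{row terms} of orders $a=2,\dots,k$. The row term of order $a$ is a sum over $i$ of boundedly many expressions of the following form. Differentiate $\Psi$ a total of $a$ times in row $i$, and fix that row at $z$. Take the expectation over the other rows, which are independent and each either original or Gaussian. Then integrate $z$ against a measure of weight at most $Cd_{i,a}$. Here, and for the rest of the proof, $d_{i,k}$ means $\omega_i$ and $\Delta_k$ means $\delta$. Since $d_{i,a}\le C\omega_i$, we have $\Delta_a\le C\Delta_b$ for $a\le b\le k$.

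Expand $P_Y-\Gamma_Y$ in the same way, marking its quantities with primes. For fixed $n$, the derivatives of $F$ that occur grow polynomially, with degree at most $3\ell$ in each error matrix. This justifies all exchanges of derivatives and integrals.

\medskip\noindent\emph{Step 4: the derivative bound.}
Call a random matrix with $n$ independent rows \emph{$h$-regular} if the following holds. At most two rows are non-random. The others have mean zero, covariance at least $I/K$ and fourth moment at most $K$, and for every $\eta\in(0,1)$ all but at most $\eta n$ of them have granularity below $h/\sqrt\eta$. By Markov's inequality, all the error matrices in Step~3 are $h$-regular or $h'$-regular.

Let $x$ and $y$ be such matrices, and identify them with vectors when writing $x^THy$. A \emph{factor} is a real random variable of the form $x^THy+u(x)+v(y)$ with $\|H\|\le K^3/\sqrt n$. The derivatives of $\Phi$ can be as large as powers of $T$. The next lemma, proved in Section~\ref{sec:deriv}, says that in expectation they behave as if they were bounded.

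\begin{lem}\label{lem:deriv}
Let $x,y$ be independent, $h$-regular and $h'$-regular respectively. Form $W,A,B$ from $\mu+Lx$ and $\mu'+L'y$, for any non-random $\mu,\mu'$ and any $L,L'$ with singular values in $[1/K,K]$. Let $\tilde\Phi$ be a partial derivative of $\Phi$ of order at most $\ell$, and let $V_1,\dots,V_l$ be factors, with $0\le l\le\ell$. If the $L^{N_0}$ norms of the $V_j$, $|W|$, $\|A\|$ and $\|B\|$ are at most $\Theta$, where $\Theta\ge1$, then
\[
|\E\,V_1\cdots V_l\,\tilde\Phi(W,A,B)|\le C\Theta^{N_0}.
\]
\end{lem}

By the chain rule, a mixed derivative of $F$ is a sum of boundedly many terms $V_1\cdots V_l\tilde\Phi$. In each, the differentiations are split into $l$ groups, and $V_j$ is the derivative of an entry of $W$, $A$ or $B$ with respect to the $j$th group. Say that $V$ has \emph{size} $\sigma$ if it is $\sigma$ times a factor with $L^{N_0}$ norm at most $\Theta$. The expectation of each term is then at most $C\Theta^{N_0}$ times the product of the sizes.

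We take $\Theta$ to be $C$ times the product of $(1+|z|)^2$ over the fixed rows, so that the weights absorb its powers. Sizes are computed from the Marcinkiewicz--Zygmund inequality. For independent centred rows with bounded $N$th moments, it gives $\|w^Tx\|_{L^N}\le C|w|$ and, applied twice, $\|x^THy\|_{L^N}\le C|H|$. Together with $|\mu^T\mu'|/\sqrt m\le C\zeta\le C$, this also gives the required bounds on $W$, $A$ and $B$. There are three cases.

\emph{Two row terms, of orders $a$ and $b$.} Here $X=x$ and $Y=y$. Write $\partial_i$ for a derivative in row $i$ of $x$, and $\partial_j'$ for one in row $j$ of $y$. First derivatives of $W,A,B$ have size $n^{-1/2}$. Second derivatives of $A$ and $B$ have size $n^{-1}$, and $\partial_i\partial'_jW$ has size $n^{-1/2}|M_{ij}|$. All other derivatives vanish. The contribution to \eqref{eq:mixed} is therefore at most
\[
Cn^{-(a+b)/2}\sum_{i,j}(1+\sqrt n|M_{ij}|)^{a\wedge b}\,d_{i,a}d'_{j,b}.
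\]
Since $a\wedge b\ge2$ and $|M_{ij}|\le1$, the power is at most $C(1+n^{(a\wedge b)/2}M_{ij}^2)$. The symmetric matrix $(M_{ij}^2)$ has row sums at most one, and so has operator norm at most one. The contribution is thus at most
\begin{equation}\label{eq:rr}
Cn^{-(a+b)/2}\big(n^2+n^{1+(a\wedge b)/2}\big)\Delta_a^X\Delta_b^Y\le Cn^{1-(a\vee b)/2}\Delta_a^X\Delta_b^Y.
\end{equation}

\emph{The affine term for $X$ and a row term of order $b$.} Now $Y=y$, and $\partial_sX_s=\mu+D\varepsilon$ with $M\mu=\mu$. Multiply $\Theta$ by $1+|\mu_j|$. The derivatives in $y$ alone then have the same sizes as before. The derivatives $\partial_sW$ and $\partial_sA$ have size $\Delta_2^X$, and $\partial_s\partial_j'W$ has size $n^{-1/2}(\Delta_2^X+|\mu_j|)$. By (X2) and H\"older's inequality with exponents $2,4,4$, the contribution is at most
\begin{equation}\label{eq:ar}
Cn^{-b/2}\sum_jd'_{j,b}\,(\Delta_2^X+|\mu_j|)(1+|\mu_j|)^{N_0}\le Cn^{1-b/2}\Delta_2^X\Delta_b^Y.
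\end{equation}
The case with $X$ and $Y$ exchanged is the same.

\emph{Two affine terms.} The derivatives $\partial_sW,\partial_sA$ have size $\Delta_2^X+\zeta$, and $\partial_{s'}W,\partial_{s'}B$ have size $\Delta_2^Y+\zeta$. Also
\[
\partial_s\partial_{s'}W=(\mu+D\varepsilon)^TM(\mu'+D'\varepsilon')/\sqrt m
\]
has size $\Delta_2^X\Delta_2^Y+\zeta$. The contribution is at most $C(\Delta_2^X\Delta_2^Y+\zeta)$.

If $\|D\|>1/2$, there is no differentiation in $s$, and the bounds in the last two cases still hold because $\Delta_2^X\ge1/2$. The same applies to $D'$. Summing all contributions proves \eqref{eq:k}.\qed

\subsection{Proof of Theorem~\ref{thm:sym}}
Use the preceding notation with $k=3$, so that $\ell=9$. For symmetric $\cC$, multiplying $S$ by an independent random sign does not change $\pr(S\in\cC)$. Applying Step~1 to this symmetrised statistic replaces $f$ by its even part. We may therefore take $F$ to be even in each argument.

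Let $P_i$ be the law of $\varepsilon_i$, with even and odd parts $P_i^+$ and $P_i^-$. With subscripts indicating products over ranges of rows, telescoping twice gives
\[
\bigotimes_iP_i=\bigotimes_iP_i^++\sum_iP^+_{<i}\otimes P_i^-\otimes P^+_{>i}+\sum_{i<i'}P^+_{<i}\otimes P_i^-\otimes P^+_{(i,i')}\otimes P_{i'}^-\otimes P_{>i'}.
\]
The middle sum annihilates even functions. Passing from $P_i$ to $P_i^+$ preserves the covariance and absolute moments, and increases neither the granularity nor $\omega_i$.

Compare $\bigotimes P_i^+$ with $\Gamma_X$ as in Step~3, using \eqref{eq:taylor} with $a=4$. Odd moments vanish, so we obtain only row terms of orders $2$ and $4$, with weights $Cd_{i,2}$ and $C\omega_i$. In the last sum, use \eqref{eq:taylor} with $a=3$ to compare the laws of $\varepsilon_i$ and $-\varepsilon_i$. Their moments of order at most two agree, and their distance is at most $2\omega_i$. Doing the same in row $i'$ gives a \emph{pair term}, with three derivatives in each of rows $i$ and $i'$ and weight at most $C\omega_i\omega_{i'}$. These terms and the affine term make up the \emph{even expansion}.

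As in \eqref{eq:rr}, the pair term and a row term of order $b\in\{2,3\}$ together contribute at most
\begin{align*}
&Cn^{-(6+b)/2}\sum_{i,i',j}\big\{(1+\sqrt n|M_{ij}|)^b+(1+\sqrt n|M_{i'j}|)^b\big\}\omega_i\omega_{i'}d'_{j,b}\\
&\qquad\le Cn^{-(6+b)/2}\,n\,(n^2+n^{1+b/2})\,\delta^X\delta^Y\le C\delta^X\delta^Y/n.
\end{align*}
As in \eqref{eq:ar}, the pair term and the affine term for $Y$ contribute at most
\[
Cn^{-3}\sum_{i,i'}\omega_i\omega_{i'}(\Delta_2^Y+|\mu'_i|+|\mu'_{i'}|)(1+|\mu'_i|)^{N_0}(1+|\mu'_{i'}|)^{N_0}\le C\delta^X\delta^Y/n.
\]
By \eqref{eq:rr} and \eqref{eq:ar}, the same bounds hold with the row term of order $4$ in place of the pair term.

Now use the even expansion for $X$ in \eqref{eq:mixed}. For its pair term and its term of order $4$, expand $Y$ as in Step~3 with $k=3$. The total is at most $C\delta^X\delta^Y/n$. For its affine term and its term of order $2$, the resulting function of $Y$ is even, so we may use the even expansion for $Y$. The pair term and the term of order $4$ for $Y$ again give $C\delta^X\delta^Y/n$, and the remaining combinations give $C(\Delta_2^X\Delta_2^Y+\zeta)$. No term has more than nine derivatives, or more than two fixed rows on either side, so Lemma~\ref{lem:deriv} applies throughout.\qed

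\subsection{Proof of Lemma~\ref{lem:deriv}}\label{sec:deriv}
All derivatives of $A\mapsto A^{-1/2}=\pi^{-1}\int_0^\infty(A+sI)^{-1}s^{-1/2}ds$ are bounded on $\{\lambda_{\min}\ge c_0\}$. Hence $\tilde\Phi$ is a sum of boundedly many terms, each a product of $\chi_1(A)\chi_2(B)$, a monomial of degree at most $\ell$ in $W$, and a derivative of $f$ of order at most $\ell$ evaluated at $S$. Here $\chi_1,\chi_2$ are bounded and vanish unless $\lambda_{\min}\ge c_0$. The entries of $W$ are factors. Let $\Pi$ be the product of the monomial and the $V_j$, so that $\Pi$ has at most $2\ell$ factors.

A smooth dyadic partition of frequency space gives $f=f_0+\sum_\lambda f_\lambda$, where $\lambda=2,4,8,\dots$ is at most $2T$. All the pieces are bounded by $C$. The spectrum of $f_0$ lies in $\{|t|\le2\}$, and that of $f_\lambda$ in $\{\lambda/2\le|t|\le2\lambda\}$. By Bernstein's inequality, $f_0$ contributes at most $C\Theta^{2\ell}$, and the relevant derivatives of $f_\lambda$ are bounded by $C\lambda^\ell$. It thus suffices to show that
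\begin{equation}\label{eq:dyadic}
|\E\,\Pi\,\chi_1(A)\chi_2(B)\phi(S)|\le C\Theta^{N_0}\lambda^{-\ell-1}
\end{equation}
whenever $|\phi|\le1$ and $\phi$ has spectrum in $\{\lambda/2\le|t|\le2\lambda\}$. We may assume that $\lambda$ exceeds a large constant. Put $\eta=\lambda^{-\ell-2}$ and make four changes. By H\"older's inequality, each costs at most the right-hand side of \eqref{eq:dyadic}.
\begin{enumerate}[(i)]
\item Restrict to $\|A\|,\|B\|\le\lambda^{1/2}$. The indicator of the complement is at most $\lambda^{-\ell-1}(\|A\|+\|B\|)^{2\ell+2}$.
\item Replace each factor $V$ in $\Pi$ by $\sin(\eta V)/\eta$. This is at most $|V|$ in modulus and is within $\eta V^2$ of $V$.
\item Partition the remaining range of $A$ into at most $C\eta^{-q^2}$ cells on which $A^{-1/2}$ varies by at most $\eta$, and do the same for $B$. In the definition of $S$, replace $A,B$ by fixed elements $\bar A,\bar B$ of their cells. As $|\nabla\phi|\le C\lambda$, this changes $\phi(S)$ by at most $C\lambda\eta|W|$.
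\item Replace $\phi(s)$ by $\phi(s)\vartheta(\eta s)$, where $\vartheta$ is the characteristic function of a smooth density supported in the unit ball. The change is at most $C\eta|W|$.
\end{enumerate}
The function in (iv) has $L^1$ norm at most $C\eta^{-qr}$ and spectrum in $\{\lambda/4\le|t|\le3\lambda\}$. Apply Fourier inversion to it, expand the sines, and sum over the cells. The modified expectation becomes an integral, against a measure of total variation at most $C\lambda^C$, of quantities
\[
\E\,u(x)v(y)\exp\{\ii x^T(H_1+H_2)y\},\qquad|u|,|v|\le1.
\]
The matrix $H_2$ comes from the sines, so $\|H_2\|\le C\eta/\sqrt n$ and $|H_2|\le C\eta$. The other matrix is
\[
H_1=m^{-1/2}(L^TML')\otimes\bar t,\qquad\bar t=\bar A^{-1/2}t\bar B^{-1/2},\qquad\lambda^{1/2}/4\le|\bar t|\le C\lambda.
\]
It satisfies $\|H_1\|\le K^3|\bar t|/\sqrt n$ and $|H_1|\ge|\bar t|/K^2$.

Set $\tau=2K^3|\bar t|/\sqrt n$. For large $\lambda$, we can write $H_1+H_2=\tau H$ with $\|H\|\le1$ and $|H|^2\ge n/(16K^{10})$. Moreover $\tau hh'\le Cc_T$. If $c_T$ is small, Lemma~\ref{lem:decay} below bounds each of the displayed quantities by $Ce^{-c\min(\lambda,n)}$. Finally $\lambda\le2e^{c_Tn}$, so $\lambda^Ce^{-c\min(\lambda,n)}\le C\lambda^{-\ell-1}$ after decreasing $c_T$ if necessary. This proves \eqref{eq:dyadic}.\qed

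\subsection{Oscillation of bilinear forms}
\begin{lem}\label{lem:decay}
Let $x,y$ be independent, $h$-regular and $h'$-regular respectively, for any $h,h'\in(0,5K]$. Let $\|H\|\le1$ and $|H|^2\ge\gamma n$, where $\gamma\in(0,1)$. There are $C,c>0$, depending only on $K,q,r,\gamma$, such that for $0<\tau\le c/(hh')$ and all complex-valued $u,v$,
\[
\big|\E\,u(x)v(y)e^{\ii\tau x^THy}\big|\le Ce^{-cn\min(\tau^2,1)}\|u(x)\|_{L^2}\|v(y)\|_{L^2}.
\]
\end{lem}
The values of $h,h'$ in Section~\ref{sec:proof} are at most $5K$, since $\omega_i\le2K$.

\begin{proof}
We may assume that $n$ is large. Let $\eta=\gamma/\{8(q+r)\}$. Call a row of $x$ good if it is random and has granularity below $h/\sqrt\eta$, and likewise for $y$. At most $2\eta n$ rows on each side are not good. Every scalar row and column of $H$ has norm at most one, so the part of $H$ linking good rows has squared Frobenius norm at least $\gamma n/2$.

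\emph{Reduction to bounded rows.} The law of each good row of $x$ dominates a fixed positive multiple of the law of a vector $x^*$ with the following properties:
\begin{enumerate}[(a)]
\item $|x^*|\le C$ and $\mathrm{Cov}(x^*)\succeq cI$;
\item $|x^*-\xi^*|\le Ch$ almost surely, for some $\xi^*$ with density at most $C$.
\end{enumerate}
To see this, use the fourth moment bound to choose $R$ such that $\pr(|x_i|>R)\le1/(2K)$ and $\mathrm{Cov}(x_i\mid|x_i|\le R)\succeq I/(2K)$. If $h$ is below a small constant, condition on $\{|x_i|\le R,\ |x_i-\xi|\le h/\sqrt\eta\}$, with $\xi$ from the definition of granularity. This event has probability at least $1/(2K)$. The conditional law of $\xi$ has bounded support and bounded density, so its covariance is bounded below. The covariance bound for $x^*$ follows because $h$ is small. For larger $h$, condition only on $\{|x_i|\le R\}$ and take $\xi^*$ uniform on the unit cube.

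Properties (a) and (b) imply
\begin{equation}\label{eq:cf}
|\E e^{\ii t^Tx^*}|^2\le e^{-c\min(|t|^2,1)}\qquad\text{for }|t|\le c/h.
\end{equation}
For $|t|$ below a small constant, this follows from (a) by Taylor expansion. For other $t$, the one-dimensional projections of $\xi^*$ have bounded support and density, so $|\E e^{\ii t^T\xi^*}|\le1-c$. The two characteristic functions differ by at most $C|t|h$.

Generate each good row, independently and with a fixed positive probability, from the law of its $x^*$, and call it active in that case. Do the same for $y$. By two applications of Hoeffding's inequality, the part of $H$ linking active rows has squared Frobenius norm at least $\gamma'n$, for a constant $\gamma'>0$, except with probability $Ce^{-cn}$. Condition on the active sets and on all inactive rows. Terms of $x^THy$ that involve an inactive row can be absorbed into $u$ or $v$. The conditional $L^2$ norms of $u$ and $v$ are independent. By Cauchy--Schwarz, it therefore suffices to prove the lemma when there are at most $n$ rows on each side, all satisfying (a) and (b), and $|H|^2\ge\gamma'n$. Normalise $u$ and $v$ to have norm one.

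\emph{Low frequencies.} Let $\tilde y$ be an independent copy of $y$. Let $w=H(y-\tilde y)$, with blocks $w_i\in\R^q$, and let $\phi_i$ be the characteristic function of $x_i$. Applying Cauchy--Schwarz first in $x$ and then in $(y,\tilde y)$ gives
\begin{equation}\label{eq:box}
\big|\E\,uv\,e^{\ii\tau x^THy}\big|^4\le\E\prod_i|\phi_i(\tau w_i)|^2.
\end{equation}
By (a), $\E|w|^2\ge c_1n$ and $\E|w_i|^4\le C$. For $R\ge1$, let $\varrho$ be the distance from $w$ to $\{z:\max_i|z_i|\le R/2\}$. Then
\[
\E\varrho^2\le Cn/R^2,\qquad\sum_i|w_i|^21\{|w_i|>R\}\le4\varrho^2.
\]
A convex $1$-Lipschitz function of independent vectors bounded by $C$ deviates from its mean by more than $s$ with probability at most $Ce^{-cs^2}$ \citep{Ta}. Apply this to $|w|$ and $\varrho$, and take $R$ to be a large constant. With probability at least $1-Ce^{-cn}$,
\[
\sum_i|w_i|^21\{|w_i|\le R\}\ge c_1n/2.
\]
If $\tau h\le c_2$ for a small constant $c_2$, then \eqref{eq:cf} applies to $\tau w_i$ whenever $|w_i|\le R$. Hence \eqref{eq:box} is at most $Ce^{-cn\min(\tau^2,1)}$. By symmetry, the lemma also holds if $\tau h'\le c_2$.

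\emph{High frequencies.} Suppose now that $\tau h>c_2$ and $\tau h'>c_2$. Append independent uniform coordinates, and pad $H$ with zeros, so that $x$ and $y$ both have dimension $d=n(q+r)$. Rotate both so that $H=\mathrm{diag}(s_1,\dots,s_d)$ with $s_l\in[0,1]$. At least $\gamma'n/2$ of the $s_l$ exceed a constant $c_3>0$. Put $\sigma_l=1+\tau s_l$.

The vector $x$ lies in a ball of radius $C\sqrt d$, and is within $Ch\sqrt d$ of a vector with density at most $C^d$. By comparing volumes, a ball of radius $Ch\sqrt d$ can be covered by $C^d$ axis-parallel cubes of side $h$. The probabilities that $x$ and $y$ fall in any given axis-parallel box with sides $1/\sigma_l$ are therefore at most
\[
p_x=C^d\prod_l(\sigma_l^{-1}+h)\qquad\text{and}\qquad p_y=C^d\prod_l(\sigma_l^{-1}+h').
\]
We claim the double large sieve bound
\begin{equation}\label{eq:sieve}
\big|\E\,uv\,e^{\ii\tau x^THy}\big|^2\le C^dp_xp_y\prod_l\sigma_l.
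\end{equation}
Each support is covered by $C^d$ unit cubes, so we may assume that $u$ and $v$ each vanish outside one such cube. Translations change only their phases, so we may centre these cubes at zero.

Let $J(z)=\E\,v(y)e^{\ii\tau z^THy}$. Take a Schwartz function $\kappa_0$ whose Fourier transform equals one on $[-1,1]$, and set $\kappa_*(z)=\prod_l\sigma_l\kappa_0(\sigma_lz_l)$. Then $J=J*\kappa_*$, so $|J|^2\le C^d|J|^2*|\kappa_*|$. For $x$ in the unit cube,
\[
|\kappa_*(x-z)|\le C^d\prod_l\frac{\sigma_l}{(1+z_l^2)\{1+\sigma_l^2(x_l-z_l)^2\}}.
\]
Apply Cauchy--Schwarz in $x$ and tile space by boxes with sides $1/\sigma_l$. The left-hand side of \eqref{eq:sieve} is then at most $C^dp_x\prod_l\sigma_l$ times
\[
\int\frac{|J(z)|^2\,dz}{\prod_l(1+z_l^2)}=\pi^d\,\E\,v(y)\overline{v(\tilde y)}\,e^{-\sum_l\tau s_l|y_l-\tilde y_l|}\le C^d\sup_z\E\,e^{-\sum_l\sigma_l|z_l-y_l|}\le C^dp_y.
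\]
Here we used $2|v(y)v(\tilde y)|\le|v(y)|^2+|v(\tilde y)|^2$, the bound $|y_l-\tilde y_l|\le1$ on the cube, and tiling once more. This proves \eqref{eq:sieve}.

The right-hand side of \eqref{eq:sieve} equals $C^d\prod_l(\sigma_l^{-1}+h+h'+\sigma_lhh')$. If $\tau hh'\le1$, every factor is at most $C$. In the present case $h$, $h'$ and $1/\tau$ are all at most $C\tau hh'$, so the factors with $s_l>c_3$ are at most $C\tau hh'$. The whole expression is thus at most $C^n(\tau hh')^{\gamma'n/2}$. This is at most $e^{-n}$ when $\tau hh'$ is below a small constant.
\end{proof}

\begin{lem}\label{lem:eig}
Under (X1), (X2) and (Z), there is $c_0>0$ such that $\pr\{\lambda_{\min}(A)<2c_0\}\le Ce^{-cn}$. The same holds for $B$ under (Y1), (Y2) and (Z).
\end{lem}
\begin{proof}
Fix a unit vector $v\in\R^q$, and let $G\sim\cN_n(0,I)$ be independent of $X$. Then
\[
\E e^{-|MXv|^2/2}=\E\,e^{\ii G^T\mu v}e^{\ii G^TML\varepsilon v}.
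\]
The bilinear form has operator norm at most $K$ and squared Frobenius norm at least $m/K^2$. Also $G$ is $h'$-regular for every $h'>0$. Lemma~\ref{lem:decay} with $\tau=K$ bounds the display by $Ce^{-c_4n}$, and so $\pr(|MXv|^2\le c_4n)\le Ce^{-c_4n/2}$.

Let $c_5=c_4/(4q)$. Take a union bound over an $e^{-c_5n}$-net of the unit sphere with at most $Ce^{c_4n/4}$ points. By Markov's inequality, $\pr(\|MX\|>e^{c_5n})\le Cne^{-2c_5n}$. Outside these events, the least singular value of $MX$ is at least $\sqrt{c_4n}-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
The upper bound follows from Theorem~\ref{thm:main} and $\cE\le1$. For the lower bound we give one example for each term of $\psi$, always with $L=I$.

\emph{Means.} Let $X_i\sim\cN(a_1,1)$ and $Y_i\sim\cN(a_1',1)$, and put $\theta=a_1'\sqrt n$. Let $\Phi_0$ be the standard normal distribution function, let $Q\sim\chi^2_{n-1}$, and define the odd function
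\[
J(u)=\E\,\Phi_0\big(a_1\sqrt n\,u/\sqrt{u^2+Q}\big)-1/2.
\]
Conditioning on $Y$ and using $\sum_iY_i/\sqrt n\sim\cN(\theta,1)$ gives
\[
\pr(S>0)-\tfrac12=\int_0^\infty J(u)\{\varphi(u-\theta)-\varphi(u+\theta)\}\,du.
\]
The integrand is nonnegative. On $[\theta+1,\theta+2]$, the bracket is at least $c\min(1,\theta)$. On the same interval $J(u)\ge c\min(1,a_1u)$, because $u\le3\sqrt n$ and $\pr(Q\le2n)\ge1/2$. Hence $\cE\ge c\min(1,a_1\theta)$.

\emph{Variances.} Put $a=a_2/2$ and $a'=a_2'/2$. Let $X$ be centred Gaussian, with variance $1+a$ in the first half of its coordinates and $1-a$ in the second. Define $Y$ in the same way using $a'$. Then $\Delta_1^X=0$, $\Delta_2^X=a$ and $\delta^X\le2a$. Let $u_1,u_2$ be the norms of the two halves of $X/|X|$, and $v_1,v_2$ those of $Y/|Y|$. We have
\[
S=\sqrt2\,(u_1v_1S_1+u_2v_2S_2),
\]
where $S_1,S_2$ are independent of each other and of the norms, with mean zero, variance one and fourth moment at most three.

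Construct $X$ for all $a$ by scaling one Gaussian vector, and likewise $Y$. Then $u_1^2-u_2^2=(\rho+a)/(1+a\rho)$, where $\rho$ is symmetric and $\E\rho^2=2/(n+2)\le1/2$. The mean of this ratio is $a\,\E\{(1-\rho^2)/(1-a^2\rho^2)\}\ge a/2$. Hence
\[
\E S^2=1+\E(u_1^2-u_2^2)\,\E(v_1^2-v_2^2)\ge1+aa'/4.
\]
Let $R(s)=e^{-t^2s^2/2}-1+t^2s^2/2$, so that $|R'(s)|\le t^4|s|^3$ and $|R''(s)|\le2t^4s^2$. The derivatives $\partial_au_l$ and $\partial_{a'}v_l$ are bounded, so $|\partial_a\partial_{a'}\E R(S)|\le Ct^4$. Since $S$ has the law of $S_0$ whenever $a=0$ or $a'=0$, it follows that $|\E R(S)-\E R(S_0)|\le Ct^4aa'$. Therefore
\[
\E e^{-t^2S_0^2/2}-\E e^{-t^2S^2/2}\ge(t^2/8-Ct^4)\,aa'.
\]
The function $e^{-t^2s^2/2}$ is an average of indicators of intervals. Taking $t$ to be a small constant gives $\cE\ge ca_2a_2'$.

\emph{Discreteness.} We may assume $a_3,a_3'>0$. Obtain $X_i$ by rounding a standard normal variable to the nearest multiple of $a_3$ and rescaling to variance one. Define $Y_i$ in the same way using $a_3'$. Rounding moves the variable, and hence its standard deviation, by at most $a_3/2$. Thus $\Delta_2^X=0$ and $\delta^X\le a_3$.

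The products $X_iY_i$ are symmetric and lie on a lattice of span between $4a_3a_3'/9$ and $4a_3a_3'$. So $X^TY$ is distributed as $U-\tilde U$, where $U,\tilde U$ are i.i.d.\ on this lattice with mean zero and variance $n/2$. By Chebyshev's inequality, at least half the mass of $U$ lies on at most $C\sqrt n/(a_3a_3')$ points. By Cauchy--Schwarz,
\[
\cE\ge\cE_{\rm sym}\ge\pr(S=0)\ge\sum_z\pr(U=z)^2\ge c\,a_3a_3'/\sqrt n.
\]
The largest of the three lower bounds is at least $c\psi$.\qed

\end{document}
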